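# Completeness in Quantitative Monoidal Algebra: Short Proofs from First Principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative monoidal algebra, introduced by Lobbia, Różowski, Sarkis and Zanasi, is a logic for bounding distances between string diagrams. Its main theorem says that every bound true in all models is derivable. Its principal application is a complete axiomatisation of total variation distance on stochastic matrices.

We give short, self-contained proofs of both results. The first follows from a single order-theoretic lemma, which covers all eight versions of the logic and removes a distributivity hypothesis. The second follows from one norm inequality and one matrix factorisation, together with Fritz's presentation of stochastic matrices, which we also prove.

## 1 Introduction

A quantitative equation $f=_\varepsilon g$ asserts that two processes are at most $\varepsilon$ apart. Mardare, Panangaden and Plotkin [8] developed a logic of such equations for ordinary terms. Lobbia, Różowski, Sarkis and Zanasi [7] built its counterpart for string diagrams, with distances in a quantale. They prove completeness in two senses, and we treat both.

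**Completeness for All Models.** The main theorem [7, Theorem 24] states that a quantitative equation true in every model is derivable. The work lies in showing that the syntax is itself a model. In [7] this takes three lemmas, which distribute an operation over joins of derivable bounds. For six of the eight versions of the logic, that calculation needs the quantale to be infinitely join distributive (IJD).

**Completeness for Total Variation.** The second result [7, Theorem 45] identifies the derivable distance of a particular theory with total variation. Its proof imports Fritz's presentation of stochastic matrices [6], the coupling formula for total variation, convexity of Kantorovich metrics, and a splitting lemma [1].

**Our Contribution.** For the main theorem, we begin with the fact that any two parallel diagrams have a *best* derivable bound. Applying a rule to the best bounds gives the corresponding enrichment inequality at once. No calculation with joins remains, and IJD is not needed.

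For total variation, we factor any pair of matrices through parallel copies of the quantitative axiom, so that one derivation gives their exact distance. We obtain Fritz's theorem by taking convex combinations of *sets* of diagrams. This operation is associative, commutative and idempotent on points, which produces normal forms without tracking any weights.

Apart from elementary facts on monoidal categories and matrices, everything used is proved below.

**Synopsis.** Section 2 fixes notation. Section 3 proves the main theorem and Section 4 the axiomatisation of total variation. Section 5 compares proofs and credits the ingredients, and Section 6 concludes. The appendix contains the routine verifications for Section 4.

## 2 Preliminaries

**Quantales.** Throughout, $V$ is a commutative integral quantale. That is, $(V,\sqsubseteq)$ is a complete lattice with a commutative monoid operation $\oplus$ that has unit $\top$ and preserves joins in each argument. In particular, $\oplus$ is monotone and $a\oplus b\sqsubseteq a\sqcap b$. We do not assume IJD, which is the condition that $\sqcap$ also preserves joins.

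The Lawvere quantale is $[0,\infty]$ with the reversed order. There $\top=0$, $\oplus$ is addition, and $\sqcap$ is maximum.

**Enriched Monoidal Categories.** SMC means symmetric strict monoidal category, and $f;g$ is composition in diagrammatic order. A *$V$-relation* $d$ on an SMC assigns an element $d(f,g)\in V$ to each pair of parallel morphisms. For $\ast\in\{\oplus,\sqcap\}$, consider the following conditions, quantified over all morphisms of suitable types.

$$
\begin{array}{ll}
\mathsf{Refl} & \top\sqsubseteq d(f,f)\\
\mathsf{Triang} & d(f,g)\oplus d(g,h)\sqsubseteq d(f,h)\\
\mathsf{Symm} & d(f,g)\sqsubseteq d(g,f)\\
\mathsf{Seq}_\ast & d(f,f')\ast d(g,g')\sqsubseteq d(f;g,\ f';g')\\
\mathsf{Par}_\ast & d(f,f')\ast d(g,g')\sqsubseteq d(f\otimes g,\ f'\otimes g')
\end{array}
\tag{1}
$$

The SMC is *$\ast$-enriched* if $d$ satisfies $\mathsf{Refl}$, $\mathsf{Triang}$, $\mathsf{Seq}_\ast$ and $\mathsf{Par}_\ast$. This unfolds the notion of enrichment over $V$-hemimetric spaces in [7, Section 2]. Adding $\mathsf{Symm}$ gives enrichment over $V$-pseudometric spaces.

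A functor $M$ is *enriched* if $d(f,g)\sqsubseteq d(Mf,Mg)$ for all parallel $f,g$. An enriched isomorphism is therefore an isomorphism that preserves distances.

## 3 Quantitative Monoidal Algebra

### 3.1 Background: Theories and Closures

The definitions in this section are those of [7].

**Definition 1.** A *quantitative monoidal theory* is a triple $\mathcal U=(\Sigma,E,E_q)$. The generators $\Sigma$ and equations $E$ present an SMC $\mathcal S$ whose objects are the natural numbers. The set $E_q$ consists of *quantitative equations* $f=_\varepsilon g$, where $f,g$ are parallel morphisms of $\mathcal S$ and $\varepsilon\in V$.

The logic has three *order rules*:

$$
\frac{}{f=_\bot g}\ \mathsf{Bot}
\qquad
\frac{f=_\varepsilon g\quad \varepsilon'\sqsubseteq\varepsilon}{f=_{\varepsilon'}g}\ \mathsf{Mon}
\qquad
\frac{f=_{\varepsilon_i}g\ \ (i\in I)}{f=_{\bigsqcup_i\varepsilon_i}g}\ \mathsf{Join}
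$$

It also has one rule for each condition in (1):

$$
\frac{}{f=_\top f}\ \mathsf{Refl}
\qquad
\frac{f=_\varepsilon g\quad g=_{\varepsilon'}h}{f=_{\varepsilon\oplus\varepsilon'}h}\ \mathsf{Triang}
\qquad
\frac{f=_\varepsilon g}{g=_\varepsilon f}\ \mathsf{Symm}
$$

$$
\frac{f=_\varepsilon f'\quad g=_{\varepsilon'}g'}{f;g=_{\varepsilon\ast\varepsilon'}f';g'}\ \mathsf{Seq}_\ast
\qquad
\frac{f=_\varepsilon f'\quad g=_{\varepsilon'}g'}{f\otimes g=_{\varepsilon\ast\varepsilon'}f'\otimes g'}\ \mathsf{Par}_\ast
$$

Such a rule is *valid* for a $V$-relation if the condition of the same name holds.

**Definition 2.** Let $\mathcal R$ consist of $\mathsf{Refl}$, $\mathsf{Triang}$, one of the two $\mathsf{Seq}$ rules, one of the two $\mathsf{Par}$ rules, and optionally $\mathsf{Symm}$. The *closure* $\overline{E_q}$ is the least set containing $E_q$ and closed under $\mathcal R$ and the order rules. The *syntactic category* $\mathcal S_{\mathcal U}$ is $\mathcal S$ with the $V$-relation

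$$d^{\mathcal U}(f,g)=\bigsqcup\{\varepsilon\mid (f=_\varepsilon g)\in\overline{E_q}\}.$$

We fix any of the eight choices of $\mathcal R$. In [7], quantitative equations relate terms rather than morphisms. This makes no difference: since $\top$ is the unit, $\mathsf{Refl}$ and $\mathsf{Triang}$ there allow either side to be replaced by a provably equal term.

### 3.2 Enrichment of the Syntactic Category

For a $V$-relation $d$ on $\mathcal S$, put $J(d)=\{f=_\varepsilon g\mid \varepsilon\sqsubseteq d(f,g)\}$.

**Lemma 3.** *A set of quantitative equations is closed under the order rules if and only if it has the form $J(d)$. Moreover, $J(d)$ is closed under a rule of $\mathcal R$ if and only if that rule is valid for $d$.*

*Proof.* The order rules say that the labels of each pair $(f,g)$ form a downward closed set that is closed under all joins. Such sets are exactly those of the form $\{\varepsilon\mid\varepsilon\sqsubseteq a\}$, with $a$ their join.

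Each rule of $\mathcal R$ passes from premises $f_i=_{\varepsilon_i}g_i$ to a conclusion $f=_{\theta(\varepsilon_1,\dots,\varepsilon_r)}g$, where $\theta$ is monotone. Its validity means that

$$\theta\big(d(f_1,g_1),\dots,d(f_r,g_r)\big)\sqsubseteq d(f,g).$$

If $J(d)$ is closed under the rule, we get this inequality by taking $\varepsilon_i=d(f_i,g_i)$. The converse follows from monotonicity of $\theta$. ∎

Applied to the closure itself, the lemma gives the following.

**Proposition 4.** *We have $\overline{E_q}=J(d^{\mathcal U})$, and every rule of $\mathcal R$ is valid in $\mathcal S_{\mathcal U}$. In particular, as $a\oplus b\sqsubseteq a\sqcap b$, the SMC $\mathcal S_{\mathcal U}$ is $\oplus$-enriched.*

If $\mathsf{Seq}_\sqcap\in\mathcal R$, then $\mathcal S_{\mathcal U}$ is also $\sqcap$-enriched. Indeed, tensoring with an identity is nonexpansive, so $\mathsf{Par}_\sqcap$ follows from $f\otimes g=(f\otimes\mathrm{id});(\mathrm{id}\otimes g)$. This covers every enrichment asserted in [7, Proposition 19].

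### 3.3 Models

**Definition 5.** An *interpretation* is a strict monoidal functor $M\colon\mathcal S\to\mathcal C$ into a $\oplus$-enriched SMC in which the rules of $\mathcal R$ are valid. The equation $f=_\varepsilon g$ is *true* in $M$ if $\varepsilon\sqsubseteq d^{\mathcal C}(Mf,Mg)$. A *model* of $\mathcal U$ is an interpretation that is enriched as a functor on $\mathcal S_{\mathcal U}$.

**Theorem 6** (cf. [7, Theorems 23 and 24]). *For every commutative integral quantale, every theory $\mathcal U$ and every choice of $\mathcal R$:*

1. *An interpretation in which $E_q$ is true is a model.*
2. *A quantitative equation is true in all models if and only if it belongs to $\overline{E_q}$.*

*Proof.* Given an interpretation $M$, let $d^M(f,g)=d^{\mathcal C}(Mf,Mg)$. The equations true in $M$ form the set $J(d^M)$. Since $\overline{E_q}=J(d^{\mathcal U})$, the functor $M$ is a model exactly when $\overline{E_q}\subseteq J(d^M)$.

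(1) As $M$ preserves both compositions, the rules of $\mathcal R$ are valid for $d^M$. By Lemma 3, $J(d^M)$ is closed under all the rules. If it contains $E_q$, it therefore contains $\overline{E_q}$.

(2) We have just seen that $\overline{E_q}$ is true in every model. By Proposition 4, the identity of $\mathcal S_{\mathcal U}$ is a model, and the equations true in it are exactly those of $\overline{E_q}$. ∎

## 4 Case Study: Total Variation Distance

The SMC $\mathsf{FStoch}$ has as morphisms $n\to m$ the nonnegative $m\times n$ matrices whose columns sum to $1$. Composition is $A;B=BA$, and the monoidal product is the block diagonal sum. We write $A_i$ for the $i$th column of $A$ and $\delta_j$ for the $j$th unit vector.

### 4.1 Exact Axiomatisation of $\mathsf{FStoch}$

Write $\sigma\colon2\to2$ for the symmetry and $\mathrm{id}$ for $\mathrm{id}_1$.

**Definition 7** ([6]). The theory $\mathsf{Conv}$ has generators $\partial\colon0\to1$, $e\colon2\to1$, and $c_p\colon1\to2$ for $p\in[0,1]$. Its equations are

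$$(e\otimes\mathrm{id});e=(\mathrm{id}\otimes e);e,\qquad \sigma;e=e,\qquad(\partial\otimes\mathrm{id});e=\mathrm{id},\tag{M}$$

$$\partial;c_p=\partial\otimes\partial,\qquad e;c_p=(c_p\otimes c_p);(\mathrm{id}\otimes\sigma\otimes\mathrm{id});(e\otimes e),\tag{N}$$

$$c_0=\partial\otimes\mathrm{id},\quad c_p;e=\mathrm{id},\quad c_p;\sigma=c_{1-p},\quad c_p;(c_q\otimes\mathrm{id})=c_{pq};(\mathrm{id}\otimes c_r),\tag{C}$$

where $r=(p-pq)/(1-pq)$, with $0/0=1$.

From now on $\mathcal S$ is the SMC presented by $\mathsf{Conv}$. Send $\partial$ to the empty matrix, $e$ to $(1\ \ 1)$, and $c_p$ to $(p,1-p)^{\mathsf T}$. These matrices satisfy the equations (see the appendix), so they define an identity-on-objects symmetric strict monoidal functor $F\colon\mathcal S\to\mathsf{FStoch}$.

Let $x_i=\partial^{\otimes(i-1)}\otimes\mathrm{id}\otimes\partial^{\otimes(n-i)}\colon1\to n$, where $n$ is determined by context. Then $F(x_i)=\delta_i$, so $F(x_i;h)$ is the $i$th column of $F(h)$. The next two lemmas are routine and are proved in the appendix.

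**Lemma 8.** *For $n\ge0$ and $f_1,\dots,f_n\colon1\to m$, there is exactly one $h\colon n\to m$ with $x_i;h=f_i$ for all $i$. We write $h=[f_1,\dots,f_n]$.*

For $f,g\colon1\to m$, define $f+_pg=c_p;[f,g]$. Its image under $F$ is $pF(f)+(1-p)F(g)$.

A *layer* is a morphism $\mathrm{id}_a\otimes\gamma\otimes\mathrm{id}_b$, where $\gamma$ is a generator or $\sigma$. By the interchange law, every morphism is a possibly empty composite of layers.

**Lemma 9.** *The following identities hold:*

$$f+_0g=g,\qquad f+_pf=f,\qquad f+_pg=g+_{1-p}f,$$

$$(f+_qg)+_ph=f+_{pq}(g+_rh),\qquad (f+_pg);k=(f;k)+_p(g;k).$$

*Moreover, if $\ell$ is a layer, then each $x_i;\ell$ has the form $x_j$ or $x_j+_px_{j+1}$.*

**Proposition 10** (Fritz [6, Theorem 3.14]). *The functor $F$ is an isomorphism.*

*Proof.* By Lemma 8, morphisms on both sides are tuples of columns, so it suffices to treat morphisms $1\to m$. There is no stochastic matrix $1\to0$, and hence no such diagram, so let $m\ge1$.

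For nonempty $X,Y\subseteq\mathcal S(1,m)$, define

$$X\star Y=\{f+_pg\mid f\in X,\ g\in Y,\ p\in[0,1]\}.$$

By Lemma 9, $\star$ is commutative, $\{f\}\star\{f\}=\{f\}$, and $X\cup Y\subseteq X\star Y$. Also $(X\star Y)\star Z\subseteq X\star(Y\star Z)$. Exchanging $X$ and $Z$ and using commutativity gives the reverse inclusion, so $\star$ is associative. Hence

$$H_m=\{x_1\}\star\dots\star\{x_m\}$$

contains every $x_j$ and satisfies $H_m\star H_m=H_m$.

For a layer $\ell\colon n\to m$ with $n\ge1$, Lemma 9 now gives

$$H_n;\ell=\{x_1;\ell\}\star\dots\star\{x_n;\ell\}\subseteq H_m.$$

Since $\mathrm{id}\in H_1$, it follows that $\mathcal S(1,m)=H_m$.

Finally, we show by downward induction on $j$ that $F$ maps $\{x_j\}\star\dots\star\{x_m\}$ bijectively onto the distributions supported in $\{j,\dots,m\}$. This is clear for $j=m$. For $j<m$, the elements are $x_j+_pf$ with $f\in\{x_{j+1}\}\star\dots\star\{x_m\}$. Such an element has image $\varphi$ exactly when

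$$p=\varphi(j)\qquad\text{and}\qquad(1-p)F(f)=\varphi-p\,\delta_j.$$

If $\varphi(j)<1$, the induction hypothesis gives exactly one such $f$. If $\varphi(j)=1$, every $f$ works, and all give the same morphism $x_j+_1f=x_j$. ∎

### 4.2 Enrichment by Total Variation

Now let $V$ be the Lawvere quantale. For distributions $\varphi,\psi$, total variation is $\mathsf{tv}(\varphi,\psi)=\max_S|\varphi(S)-\psi(S)|$. The positive and negative parts of $\varphi-\psi$ have equal mass, and the maximum equals that mass. Thus

$$\mathsf{tv}(\varphi,\psi)=\tfrac12\|\varphi-\psi\|_1=1-\sum_j\min(\varphi(j),\psi(j)).\tag{2}$$

Let $\mathsf{FStoch}_{\mathsf{tv}}$ be $\mathsf{FStoch}$ with the distance $\mathsf{tv}_\times(A,B)=\max_i\mathsf{tv}(A_i,B_i)$, where an empty maximum is $0$.

**Lemma 11.** *The rules $\mathsf{Refl}$, $\mathsf{Triang}$, $\mathsf{Symm}$, $\mathsf{Seq}_\oplus$ and $\mathsf{Par}_\sqcap$ are valid in $\mathsf{FStoch}_{\mathsf{tv}}$. In particular, it is $\oplus$-enriched.*

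*Proof.* Let $\|\cdot\|$ be the $\ell^1$ operator norm, which is the largest $\ell^1$ norm of a column. Then $\mathsf{tv}_\times(A,B)=\frac12\|A-B\|$, which is a metric. Stochastic matrices have norm at most $1$, so

$$\|A'A-B'B\|=\|A'(A-B)+(A'-B')B\|\le\|A-B\|+\|A'-B'\|.$$

This is $\mathsf{Seq}_\oplus$. The norm of a block diagonal matrix is the maximum of the norms of its blocks, which gives $\mathsf{Par}_\sqcap$. ∎

### 4.3 Quantitative Axiomatisation

**Definition 12** ([7]). Put $L_\lambda=c_\lambda\otimes\partial$ and $R_\lambda=\partial\otimes c_{1-\lambda}$. The theory $\mathsf{Lib}$ extends $\mathsf{Conv}$ by

$$L_\lambda=_\lambda R_\lambda\qquad(\lambda\in[0,1]).\tag{TV}$$

Its closure is formed with the five rules of Lemma 11 as $\mathcal R$.

**Theorem 13** (cf. [7, Theorem 45]). *The functor $F\colon\mathcal S_{\mathsf{Lib}}\to\mathsf{FStoch}_{\mathsf{tv}}$ is an enriched isomorphism of SMCs.*

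*Proof.* By Proposition 10, we only need to compare distances. Take $f,g\colon n\to m$, with images $A,B$. The distributions

$$F(L_\lambda)=(\lambda,1-\lambda,0)^{\mathsf T},\qquad F(R_\lambda)=(0,1-\lambda,\lambda)^{\mathsf T}$$

are at distance $\lambda$, so (TV) is true in $F$. Lemma 11 and Theorem 6(1) give $\mathsf{tv}_\times(A,B)\le d^{\mathsf{Lib}}(f,g)$.

For the converse we may assume $n\ge1$, since otherwise $f=g$. Let $\lambda_i=\mathsf{tv}(A_i,B_i)$, and let $C$ be the entrywise minimum of $A$ and $B$. By (2), there are distributions $\alpha_i,\tau_i,\beta_i$ with

$$A_i-C_i=\lambda_i\alpha_i,\qquad C_i=(1-\lambda_i)\tau_i,\qquad B_i-C_i=\lambda_i\beta_i,$$

where a distribution with coefficient $0$ is chosen arbitrarily. Let $k\colon3n\to m$ be the diagram whose matrix has columns $\alpha_1,\tau_1,\beta_1,\dots,\alpha_n,\tau_n,\beta_n$. Then

$$f=(L_{\lambda_1}\otimes\dots\otimes L_{\lambda_n});k,\qquad g=(R_{\lambda_1}\otimes\dots\otimes R_{\lambda_n});k,\tag{3}$$

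because both equations hold after applying $F$. Combine the $n$ instances of (TV) by $\mathsf{Par}_\sqcap$, and then apply $\mathsf{Seq}_\oplus$ with $k=_0k$. This derives $f=_{\max_i\lambda_i}g$, so $d^{\mathsf{Lib}}(f,g)\le\mathsf{tv}_\times(A,B)$. ∎

## 5 Comparison with Related Work

**The General Theorem.** Our last step, evaluation in the syntactic model, is the same as in [7]. The existence of a best derivable bound is also known. It is familiar from real-valued quantitative algebra [8, 10], and it appears in the final lines of the proof in [7].

The simplification comes from using this fact first. One direction of Lemma 3 then replaces Lemmas 16–18 of [7], and the other gives soundness. The resulting theorem is also more general. For instance, all eight logics are complete over the quantale of ideals of $\mathbb Q[x,y]$, whose lattice is not distributive.

Quantale-labelled equations with a join rule occur earlier in the work of Dahlqvist and Neves [4]. Distances without metric axioms are used in [10], and by Sarkis and Zanasi [12], who extend soundness and completeness to implicational theories. We have not compared Lemma 3 with the argument of [12] in detail, and we claim no priority for the lemma in isolation.

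**The Exact Presentation.** Both [7] and [12] import Proposition 10. Lemma 8 is the argument of Fox's theorem [5], dualised. Such arguments are applied to presentations of theories in [3], and to substochastic matrices by Bonchi and Cioffo [2]. The normal form $x_1+_p(x_2+_q\cdots)$ and its uniqueness appear in [6], and the underlying algebra goes back to Stone [13].

The operation $\star$ is the classical join of convex geometry [11]. We use it in place of the procedure in [6] that eliminates generators by repeated reassociation. Part of the remaining length of [6] comes from treating the symmetry as a generator, which the formulation of [7] does not require.

**Total Variation.** The norm estimate of Lemma 11 is standard linear algebra. It replaces the argument in [7] through couplings and convexity of Kantorovich metrics.

Splitting two distributions along their minimum is classical. It is the content of [1, Lemma 10.12], and it corresponds to Matsumoto's three-point reverse test [9, Section 4]. In [7], it is turned into a derivation for one column using a calculus of thick wires, and then extended to matrices using Fritz's decomposition. Equation (3) treats all columns at once and is checked by matrix multiplication.

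## 6 Conclusions

Completeness of quantitative monoidal algebra rests on two facts: best derivable bounds exist, and the rules are monotone in their labels. Lemma 3 therefore applies unchanged to any further rule of this shape, such as one expressing a Lipschitz bound.

For total variation, (3) also gives a normal form for derivations. Up to exact equality of diagrams, the optimal bound between two morphisms $n\to m$ follows from $n$ parallel instances of (TV) and one sequential composition. Neither $\mathsf{Symm}$ nor the infinitary rule $\mathsf{Join}$ is needed to derive it.

## Appendix: Proofs of Section 4

*The functor $F$ is well defined.* There is only one stochastic matrix of each type $n\to1$ or $0\to m$. This settles (M), the first equation of (N), and $c_p;e=\mathrm{id}$. Both sides of the second equation of (N) have two columns equal to $(p,1-p)^{\mathsf T}$. In the remaining three equations of (C), both sides are respectively $(0,1)^{\mathsf T}$, $(1-p,p)^{\mathsf T}$ and $(pq,\,p-pq,\,1-p)^{\mathsf T}$. ∎

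*Proof of Lemma 8.* By (M), the object $1$ is a commutative monoid. Hence so is each tensor power $m$, wire by wire. Let $\nabla^n_m\colon nm\to m$ be its $n$-fold multiplication, which is the unit when $n=0$.

Every morphism is a homomorphism for these structures. Indeed, homomorphisms include identities and symmetries and are closed under both compositions. The unit and multiplication of a commutative monoid are homomorphisms, and (N) says that $c_p$ is one.

Define $[f_1,\dots,f_n]=(f_1\otimes\dots\otimes f_n);\nabla^n_m$. Each $f_j$ preserves the unit, so the unit law gives $x_i;[f_1,\dots,f_n]=f_i$. It also gives $[x_1,\dots,x_n]=\mathrm{id}_n$, since the $j$th output multiplies the $j$th input with $n-1$ units. Any $h\colon n\to m$ is a homomorphism, so

$$h=[x_1,\dots,x_n];h=[x_1;h,\ \dots,\ x_n;h].$$

This proves uniqueness. ∎

*Proof of Lemma 9.* Lemma 8 gives $[f,g];k=[f;k,\ g;k]$, and hence the last identity. It also gives

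$$(\partial\otimes\mathrm{id});[f,g]=g,\qquad e;f=[f,f],\qquad\sigma;[f,g]=[g,f].$$

Associativity of the monoid $m$ gives

$$(c_q\otimes\mathrm{id});[f,g,h]=[f+_qg,\ h],\qquad(\mathrm{id}\otimes c_r);[f,g,h]=[f,\ g+_rh].$$

The first four identities now follow by postcomposing the four equations of (C) with $[f,g]$, $f$, $[g,f]$ and $[f,g,h]$, respectively.

Finally, let $\ell=\mathrm{id}_a\otimes\gamma\otimes\mathrm{id}_b$. If input $i$ does not enter $\gamma$, then $\gamma$ receives only units and preserves them, so $x_i;\ell$ is some $x_j$. The same conclusion holds if input $i$ enters $e$, by the unit law, or enters $\sigma$, by naturality. If it enters $c_p$, then

$$x_i;\ell=c_p;(\partial^{\otimes a}\otimes\mathrm{id}_2\otimes\partial^{\otimes b})=c_p;[x_{a+1},x_{a+2}]=x_{a+1}+_px_{a+2},$$

where the middle step uses Lemma 8. ∎
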